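\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{Convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\df}{\operatorname{def}}

\title{A short proof of the irreducibility of Severi varieties\\ on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
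We give a short proof of Tyomkin's theorem that, in characteristic zero, the
irreducible nodal curves of given class and genus on a Hirzebruch surface form
an irreducible family. The degeneration step is reduced to a comparison of the
Riemann--Hurwitz formula with the Riemann--Roch theorem, and the monodromy step
to the uniform position theorem.
\end{abstract}

\section{Introduction}

\begin{Convention}
The ground field is $\CC$. The Severi varieties considered below are defined
over $\mathbb Q$, so the main theorem then holds over every algebraically
closed field of characteristic zero. Neighborhoods are taken in the classical
topology, and $\chi$ is the topological Euler characteristic.
\end{Convention}

Let $\Sigma_n$ be a Hirzebruch surface, $F$ a fiber of its ruling, and $L_0$ a
section with $L_0^2=n$. The Severi variety $V^{irr}_{g,d,k}$ is the closure in
$|dL_0+kF|$ of the set of irreducible nodal curves of geometric genus $g$. The
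irreducibility of the corresponding variety of plane curves, which amounts to
the case $n=1$, $k=0$, was asserted by Severi \cite{Sev} and proved by Harris
\cite{H86}. Tyomkin \cite{Tyo} proved it for all $n$, $d$, $k$ and $g$.

The hard part of such a theorem is to show that an arbitrary component contains
nodal curves of smaller genus. Following Harris, Tyomkin forces the curves to
split off a section. He identifies the limit by semistable reduction and by
dimension counts with tangency conditions, and then deforms the tacnodes of the
limit. A combinatorial analysis of markings of a reducible curve completes his
proof. Later approaches use relative stable maps, as in Zahariuc's work on the
plane \cite{Zah}, or tropical geometry, as in the work of Christ, He and
Tyomkin \cite{CHT1,CHT2}. The latter reaches positive characteristic and,
together with Lang's monodromy computation \cite{Lan}, many other toric
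surfaces.

The purpose of this paper is to prove Tyomkin's theorem without any of these
techniques. We also do not need Zariski's theorem that the general member of a
family of maximal dimension is nodal. Apart from textbook algebraic and
analytic geometry, the only result we quote is the uniform position theorem.

The plan is that of \cite{H86}. Proposition \ref{contain} says that every
component contains an irreducible nodal rational curve, and Proposition
\ref{unique} says that at most one component does. The first is proved as
follows. Let $W$ be a family of the expected dimension, and let $Z\subset W$ be
the locus where the genus drops. Suppose that at a general point of $Z$ the
drop occurs at a singularity of multiplicity $m$ with $r$ branches. Project a
neighborhood of this singularity to a disc. By the Riemann--Hurwitz formula,
bringing a few branch points together already forces the genus to drop, and it
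follows that $\dim Z$ falls short of its expected value by \emph{at most}
$m-r$. By the Riemann--Roch theorem it falls short by \emph{at least}
$2m-r-2$. Hence $m=2$, and then $Z$ is a divisor. The same comparison shows
that the drop cannot occur along a fiber contained in the limit curve.

The closest earlier work is Shevchishin's. In his solution of the local Severi
problem \cite{Sh1} he extends the branch divisor of a projection
holomorphically, raises its multiplicity at a point step by step, and counts
codimensions until a singularity with two smooth branches appears, from which
he extracts a node. In the preprint \cite{Sh2}, which \cite{Tyo} regards as
incomplete, he approaches Hirzebruch surfaces by a torus degeneration, followed
by a study of Banach analytic families of curves near a multiple fiber. We take
from him the use of the branch divisor and of the torus action, but rely on
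none of his results. Our simplification is to collide branch points only once,
at a general point of $Z$ and inside the given family (Claim \ref{collide}).
As a result, no deformation space of a singularity other than a node, or of a
multiple fiber, has to be described. Collisions of branch points were used
earlier, for a related purpose, by Diaz \cite{Dia}. Our dimension estimate
follows the method of Arbarello--Cornalba \cite{AC} and Zariski \cite{Zar}, and
the last section adapts to $\Sigma_n$ the uniform position argument that Harris
used for rational plane curves.

\section{Preliminaries}

We present $\Sigma_n$ as the quotient of $(\CC^2\setminus 0)^2$ by the relation
$$(x_0,x_1;y_0,y_1)\sim(\lambda x_0,\lambda x_1;\nu y_0,\lambda^n\nu y_1),
\qquad \lambda,\nu\in\CC^*.$$
The ruling is $\pi=(x_0:x_1)$, and we put $L_0=\{y_1=0\}$ and
$L_\infty=\{y_0=0\}$. The canonical class is $K=-(L_0+L_\infty+2F)$, and $L_0$
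is nef. Therefore
\begin{equation}\label{antican}
-K.B\ge 2F.B\quad\text{for every irreducible curve } B\ne L_\infty .
\end{equation}
In this section we fix $d\ge2$ and $k\ge0$, and set
$\CL=\CO_{\Sigma_n}(dL_0+kF)$. The members of $|\CL|$ have equations
\begin{equation}\label{equation}
\sum_{i=0}^d a_i(x_0,x_1)\,y_0^iy_1^{d-i}=0,\qquad \deg a_i=k+ni .
\end{equation}
Their anticanonical degree is $\kappa=nd+2k+2d$, and their arithmetic genus is
$p_a=(d-1)(nd+2k-2)/2$.

\begin{notation}
Let $U\subset|\CL|$ be the open set of curves that meet some fiber in $d$
distinct points, none of them on $L_\infty$. Equivalently, $C\in U$ if
$L_\infty\not\subset C$ and every multiple component of $C$ is a fiber. For
$C\in U$, let $C^h$ be the reduced curve obtained by discarding all the fibers
contained in $C$, and let $f:\widetilde C\to\Sigma_n$ be the normalization of
$C^h$. The \emph{genus} $g(C)$ is defined by $\chi(\widetilde C)=2-2g(C)$.
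\end{notation}

For an irreducible curve this is the geometric genus. Since $\widetilde C$ has
at most $d$ components, $g(C)\ge1-d$, with equality exactly when $C^h$ is a
union of $d$ sections.

\subsection{Deformation theory}

\subsubsection{Dimensions of families.}

By a \emph{family} we mean an irreducible closed subvariety $W\subseteq U$.
Since the characteristic is zero, the following holds near a general point of
$W$, by generic smoothness. The variety $W$ is smooth, and the normalizations
$f_w:\widetilde C_w\to\Sigma_n$ form a holomorphic family of maps from smooth
curves. The fibers contained in $C_w$, the singular points of $C_w^h$, and the
points of $\widetilde C_w$ lying over either of them depend holomorphically on
$w$, with constant multiplicities and ramification indices. In particular, the
general member of $W$ has a well-defined genus $g(W)$, and by Noetherian
induction the genus is a constructible function on $U$. The \emph{defect} of
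$W$ is
$$\df(W)=\kappa+g(W)-1-\dim W .$$

\begin{proposition}\label{dim}
Let $C$ be a general member of a family $W$.

\noindent {\rm(1)} We have $\df(W)\ge0$.

\noindent {\rm(2)} If $C$ contains a fiber, and $r$ points of $\widetilde C$
are mapped to this fiber, then $\df(W)\ge d-r+1$. In particular, $\df(W)>0$.

\noindent {\rm(3)} If $C^h$ has a singular point of multiplicity $m$ with $r$
branches, then $\df(W)\ge 2m-r-2$.
\end{proposition}

\begin{proof}
Let $\mu$ be the number of fibers in $C$, counted with multiplicities. The
vectors of $T_CW$ along which all these fibers are stationary form a subspace
$\Theta$ of codimension at most $\mu$. In local coordinates write
$f_w(z)=(x(w,z),y(w,z))$. Denote the derivative along $v\in\Theta$ by a dot,
and the derivative in $z$ by a prime. A change of the coordinate $z$ depending
on $w$ alters $\dot f$ by a multiple of $f'$. Hence
$$\sigma_v=\dot f\wedge df=(\dot xy'-\dot yx')\,dz\otimes
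(\partial_x\wedge\partial_y)$$
is a global section of the line bundle
$\CN=\omega_{\widetilde C}\otimes f^*\CO(-K)$.

The linear map $v\mapsto\sigma_v$ is injective. Indeed, let $P_w$ be the
equation of $C_w^h$. Differentiating $P_w\circ f_w=0$ gives
$\dot P\circ f+dP(\dot f)=0$. If $\sigma_v=0$, then $\dot f$ is tangent to
$C^h$, so $\dot P$ vanishes on the reduced curve $C^h$ and is proportional to
$P$. As the fibers are stationary too, $v=0$.

Let $E$ be an effective divisor on $\widetilde C$ whose degree over each
component $B$ of $C^h$ is less than $2F.B$. Then $H^1(\CN(-E))=0$ by
(\ref{antican}), and the Riemann--Roch theorem gives
$h^0(\CN(-E))=\kappa-2\mu+g(C)-1-\deg E$. So if $\sigma_v$ vanishes on $E$ for
all $v$ in a subspace of $\Theta$ of codimension at most $j$, then
\begin{equation}\label{master}
\df(W)\ge\mu+\deg E-j .
\end{equation}
Taking $E=0$ and $j=0$ proves (1).

For (2), let $q_1,\dots,q_r\in\widetilde C$ be the points over the fiber, and
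let $m_i$ be the ramification index of $\pi\circ f$ at $q_i$, so that
$\sum m_i=d$. Take for $x$ a coordinate on the base, and center $z$ at
$q_i(w)$. Then $x=a(w)+O(z^{m_i})$, where $\dot a=0$ for $v\in\Theta$. Thus
$\sigma_v$ vanishes on $E=\sum(m_i-1)q_i$. Now apply (\ref{master}) with $j=0$
and $\mu\ge1$.

For (3), let $q_1,\dots,q_r$ be the points over the singular point $p$, and let
$m_i$ be the multiplicities of the branches, so that $\sum m_i=m$. Near $q_i$
we have $f_w(z)=p(w)+O(z^{m_i})$. If $v$ satisfies the two linear conditions
$\dot p=0$, then $\dot f=O(z^{m_i})$ and $f'=O(z^{m_i-1})$. Thus $\sigma_v$
vanishes on $E=\sum(2m_i-1)q_i$, and we apply (\ref{master}) with $j=2$.

In both cases the $m_i$ belonging to a component $B$ add up to at most $F.B$,
so $E$ satisfies the required bound on degrees.
\end{proof}

\subsubsection{The genus of nearby curves.}

Next we express the change of genus under a small deformation as a sum of local
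contributions.

\begin{definition}
A \emph{box} for $C\in U$ is a compact set $N=D\times Y\subset\Sigma_n$, where
$D$ is a closed disc with coordinate $u$, of one of two kinds:
\begin{itemize}
\item a \emph{tube} $N=\pi^{-1}(D)$, with $Y=\PP^1$;
\item a closed \emph{bidisc} in some holomorphic chart, such that $C$ does not
meet $D\times\partial Y$, and no fiber contained in $C$ meets $N$.
\end{itemize}
In both cases we require that $C$ cut a finite reduced divisor on the slice
$\{u\}\times Y$ for every $u\in D$ other than the center. A finite set of
disjoint boxes is \emph{complete} if their interiors cover all the singular
points of $C$ and all the fibers contained in $C$.
\end{definition}

To obtain a complete set, take thin tubes around the fibers contained in $C$,
and then small bidiscs centered at the remaining singular points. In the same
way, any given box can be included in a complete set.

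Let $N$ be a box for $C$, let $C'\in U$ be close to $C$, and let
$\widetilde C'_N$ be the preimage of $N$ in $\widetilde C'$. Then
$u:\widetilde C'_N\to D$ is a branched covering, unramified over $\partial D$.
Its degree $m$ and its number $r$ of boundary circles do not depend on $C'$; we
call $(m,r)$ the \emph{type} of the box. The surface $\widetilde C_N$ is
branched only over the center, so it consists of $r$ discs. If
$\widetilde C'_N$ has $c$ connected components, with genera adding up to $h$,
we put
\begin{equation}\label{local}
e_N(C')=\tfrac12\bigl(r-\chi(\widetilde C'_N)\bigr)=h+(r-c).
\end{equation}
Every component has a boundary circle, so $r\ge c$. Hence $e_N(C')\ge0$, with
equality if and only if $\widetilde C'_N$ is a disjoint union of discs.

\begin{lemma}\label{cut}
Fix a complete set of boxes for $C\in U$. For all $C'$ close to $C$,
$$g(C')-g(C)=\sum_N e_N(C').$$
Consequently, for any single box $N$ for $C$ and all $C'$ close to $C$, we have
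$g(C')-g(C)\ge e_N(C')$. Moreover, for every integer $g$ the set
$\{C\in U: g(C)<g\}$ is Zariski closed in $U$.
\end{lemma}

\begin{proof}
A fiber contained in $C'$ is close to a fiber contained in $C$, so it lies in
one of the tubes. Outside the interiors of the boxes, $C$ is a smooth compact
surface transversal to their boundaries, and hence it is diffeomorphic to the
corresponding part of $C'$. Therefore
$\chi(\widetilde C)-\chi(\widetilde C')=
\sum_N(\chi(\widetilde C_N)-\chi(\widetilde C'_N))$, which is the formula. All
its terms are non-negative. This gives the second assertion, and shows that the
constructible set in the third is closed in the classical topology, hence
Zariski closed.
\end{proof}

\subsection{Severi varieties on Hirzebruch surfaces}

Let $V^\circ_g\subset U$ be the set of irreducible nodal curves of genus $g$,
so that $V^{irr}_{g,d,k}$ is its closure in $|\CL|$. We recall why nodes can be
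smoothed independently.

\begin{lemma}\label{nodes}
Let $C\in U$ be a nodal curve containing no fiber, and let $S$ be its set of
nodes. On a small polydisc around $C$ in $|\CL|$ there are functions $\tau_p$,
$p\in S$, forming part of a coordinate system, such that the curves are smooth
away from the neighborhoods of the nodes and have the form $\xi\eta=\tau_p$
near $p$. The common zero locus of the $\tau_p$ has dimension $\kappa+g(C)-1$.
\end{lemma}

\begin{proof}
The local form is given by the Morse lemma with parameters. Up to sign,
$\tau_p$ is the critical value of the local equation, so $d\tau_p$ is the
evaluation at $p$ on $T_C|\CL|=H^0(C,\CL|_C)$. Let $\CJ\subset\CO_C$ be the
ideal of $S$. By adjunction $\CJ\otimes\CL=f_*\CN$, where
$\CN=\omega_{\widetilde C}\otimes f^*\CO(-K)$, and $H^1(\CN)=0$ by
(\ref{antican}). So the evaluations are independent, and their common kernel
has dimension $h^0(\CN)=\kappa+g(C)-1$.
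\end{proof}

For $I\subseteq S$ put $H(C,I)=\{\tau_p=0\text{ for all }p\in I\}$. The curves
in $H(C,I)$ for which no other $\tau_p$ vanishes form a connected dense subset.
They are nodal of genus $p_a-|I|$, and they are irreducible if and only if
$C\setminus I$ is connected. We obtain the following description.

\begin{corollary}\label{branches}
If $V_g^\circ$ is not empty, then it is smooth of pure dimension $\kappa+g-1$.
Near a curve $C$ as in Lemma \ref{nodes}, the variety $V^{irr}_{g,d,k}$ is the
union of the sets $H(C,I)$ with $|I|=p_a-g$ and $C\setminus I$ connected. Each
of these sets lies in exactly one irreducible component of $V^{irr}_{g,d,k}$,
and each component through $C$ contains one of them.
\end{corollary}

\section{The Result}

\begin{theorem}[Tyomkin]\label{main}
For all non-negative integers $n,g,d,k$, the Severi variety $V^{irr}_{g,d,k}$
on $\Sigma_n$ is either empty or irreducible.
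\end{theorem}

\begin{proof}
If $n=0$, we may exchange the two rulings and assume that $d\le k$. If $d\le1$,
then the reduced irreducible members of $|dL_0+kF|$ are fibers or sections.
They are smooth and rational and form an open set, so the theorem is clear. Let
$d\ge2$. Then the theorem is the combination of the next two statements.

\begin{proposition}\label{contain}
Every irreducible component of $V^{irr}_{g,d,k}$ meets $V_0^\circ$.
\end{proposition}

\begin{proposition}\label{unique}
At most one irreducible component of $V^{irr}_{g,d,k}$ meets $V_0^\circ$.
\end{proposition}

\noindent We prove them below, assuming from now on that $d\ge 2$, and that
$k\ge d$ if $n=0$.
\end{proof}

\subsection{Proof of Proposition \ref{contain}}

We lower the genus one unit at a time, allowing the curves to become reducible.

\begin{lemma}\label{step}
A family $W$ of defect zero and genus $g>1-d$ contains a family of defect zero
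and genus $g-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{cut}, all members of $W$ have genus at most $g$, and
$Z=\{C\in W: g(C)<g\}$ is a proper closed subset of $W$.

\smallskip
{\it Step 1: $Z$ is not empty.}
Take a member of $W$, with equation (\ref{equation}). Choose $x_0,x_1$ so that
it meets the fiber $x_1=0$ in $d$ distinct points outside $L_\infty$, and let
$\CC^*$ act on $\Sigma_n$ by rescaling $x_1$. The closure of $\CC^*\cdot W$ in
$U$ is a family of genus $g$ containing $W$, so it equals $W$ by Proposition
\ref{dim}(1). Replace $x_1$ by $\lambda x_1$ in (\ref{equation}), and let
$\lambda\to0$. The limit is the curve
$$x_0^k\prod_{j=1}^d(y_1-c_jx_0^ny_0)=0,$$
where the $c_j$ are distinct. It belongs to $U$, hence to $W$, and its genus is
$1-d<g$.

\smallskip
{\it Step 2: $Z$ has codimension one.}
Let $Z_1$ be a component of $Z$ of the largest dimension, and let $C$ be a
general member of $Z_1$. Put $e=g-g(C)\ge1$ and $\gamma=\dim W-\dim Z$. Since
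$\df(W)=0$, we have $\df(Z_1)=\gamma-e$.

Choose a complete set of boxes for $C$, consisting of thin tubes around the
fibers contained in $C$ and of small bidiscs centered at the other singular
points. Choose each bidisc so that its central slice meets $C$ only at the
singular point and is tangent to no branch there. Then a bidisc has type
$(m,r)$, where $m$ is the multiplicity of the point and $r$ is the number of
branches. A tube has type $(d,r)$, where $r$ is the number of points of
$\widetilde C$ over its central fiber.

\begin{Claim}\label{collide}
One of these boxes has a type $(m,r)$ such that, for some integer $c\ge1$,
$$\gamma\le m-c\qquad\text{and}\qquad e\ge r-c .$$
\end{Claim}

Let us grant the claim for a moment. Subtracting the two inequalities gives
$$\df(Z_1)\le m-r .$$
By Proposition \ref{dim}(2), applied to $Z_1$, the box is not a tube. So it is
a bidisc, and Proposition \ref{dim}(3) yields $2m-r-2\le m-r$, that is,
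$m\le2$. Hence $\gamma\le m-c\le1$. Finally,
$0\le\df(Z_1)=\gamma-e\le 1-e$ shows that $e=1$ and $\df(Z_1)=0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{collide}]
In the normalization of $W$, take a point $0$ over $C$ and a small connected
neighborhood $T$ of it. Write $C_t$ for the curve corresponding to $t\in T$.
Since $T$ is normal and connected, the complement of a proper analytic subset
of $T$ is connected and dense, and bounded holomorphic functions on this
complement extend to $T$ \cite[Chapter 7]{GR}.

In a box $N=D\times Y$, with $D$ centered at $u=0$, the curve $C_t$ is given by
a Weierstrass polynomial on $Y$ (for a tube, by a binary form), whose
coefficients are holomorphic in $(t,u)$. For $t=0$ its discriminant vanishes
only at $u=0$. So for $t\in T$ the discriminant has finitely many zeros in $D$,
and they tend to $0$ as $t\to0$. Let $T'\subset T$ be the set where
$g(C_t)=g$ and where, for each box, the number of distinct zeros is maximal. It
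is the complement of a proper analytic subset. Locally on $T'$ the distinct
zeros are holomorphic functions of $t$, and the covering of their complement in
$D$ by $C_t$ has constant monodromy. Hence the topological type of the branched
covering $(\widetilde C_t)_N\to D$ does not depend on $t\in T'$.

Since $e>0$, Lemma \ref{cut} provides a box $N$ for which
$X_t=(\widetilde C_t)_N$, $t\in T'$, is not a union of discs. Let $(m,r)$ be
its type, and let $c$ be the number of components of $X_t$. By Lemma \ref{cut}
and (\ref{local}), $e\ge r-c$. It remains to bound $\gamma$.

A connected surface with non-empty boundary has $\chi\le1$, with equality only
for the disc. So $\chi(X_t)\le c-1$. By the Riemann--Hurwitz formula, the
branch divisor of $X_t\to D$ has degree
$$b=m-\chi(X_t)\ge m-c+1 .$$
Let $R_t(u)$ be the monic polynomial of degree $b$ defining this divisor. Its
coefficients are bounded holomorphic functions on $T'$. They extend to $T$, and
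$R_0(u)=u^b$ by continuity. Consider
$$A=\bigl\{(t,a)\in T\times\operatorname{Int}D:\
R_t(a)=R_t'(a)=\dots=R_t^{(m-c)}(a)=0\bigr\}.$$
This set contains $(0,0)$, and it is defined by $m-c+1$ equations in a space of
pure dimension $\dim W+1$. Thus $\dim A\ge\dim W-(m-c)$. The map $A\to W$,
$(t,a)\mapsto C_t$, has finite fibers. So it suffices to show that its image
lies in $Z$.

Let $(t_0,a)\in A$, and let $D'\subset D$ be a closed disc centered at $a$, so
small that $N'=D'\times Y$ is a box for $C_{t_0}$. Take $t\in T'$ close to
$t_0$. Then $R_t$ has at least $m-c+1$ roots in $D'$, counted with
multiplicities. Hence the part $X'_t$ of $X_t$ lying over $D'$ satisfies
$$\chi(X_t')\le m-(m-c+1)=c-1 .$$
On the other hand, $X'_t$ has at least $c$ components, because every component
of $X_t$ is mapped onto $D$. So $X_t'$ is not a union of discs. Lemma
\ref{cut}, applied to $C_{t_0}$ and $N'$, now gives $g(C_{t_0})<g(C_t)=g$, as
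required.
\end{proof}

We can now prove the proposition. Let $V$ be a component of $V^{irr}_{g,d,k}$.
By Corollary \ref{branches}, $V\cap U$ is a family of defect zero. Repeated use
of Lemma \ref{step} gives a family $W\subset V$ of defect zero and genus $1-d$;
its dimension is $\kappa-d$. By Proposition \ref{dim}(2) the general member of
$W$ contains no fiber, so it is a union of $d$ sections different from
$L_\infty$. Therefore $W$ lies in the image of the addition map
$$\prod_{i=1}^d|L_0+k_iF|\longrightarrow|\CL|$$
for some $k_i\ge0$ with $\sum k_i=k$. The source has dimension
$\sum(n+2k_i+1)=\kappa-d$, so $W$ is dense in the image. The systems
$|L_0+k_iF|$ have no base points. By Bertini's theorem, $W$ contains a nodal
curve $\Gamma$ that is a union of $d$ sections.

By Corollary \ref{branches}, $V$ contains $H(\Gamma,I)$ for some $I$ with
$\Gamma\setminus I$ connected. The nodes outside $I$ are then the edges of a
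connected graph whose vertices are the $d$ sections. Choose a spanning tree of
this graph, and let $J\supseteq I$ consist of all the nodes of $\Gamma$ except
the $d-1$ edges of the tree. The general member of
$H(\Gamma,J)\subseteq H(\Gamma,I)\subseteq V$ is an irreducible nodal curve of
genus $(1-d)+(d-1)=0$. \qed

\subsection{Proof of Proposition \ref{unique}}

We may assume that $V_0^\circ$ is not empty. The following lemma is proved in
the next section.

\begin{lemma}\label{monodromy}
The manifold $V^\circ_0$ is connected, and its fundamental group acts on the
nodes of a curve $C\in V_0^\circ$ as the full symmetric group.
\end{lemma}

Consider the pairs $(C,I)$, where $C\in V_0^\circ$ and $I$ is a set of $p_a-g$
nodes of $C$. They form a covering space of $V_0^\circ$, which is connected by
the lemma. For each pair, $C\setminus I$ is connected, so by Corollary
\ref{branches} there is a unique component of $V^{irr}_{g,d,k}$ containing
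$H(C,I)$. This component is a locally constant function of the pair: if
$(C',I')$ is close to $(C,I)$, then $H(C',I')$ is an open subset of $H(C,I)$.
Hence it is the same for all pairs. By Corollary \ref{branches} again, every
component meeting $V_0^\circ$ arises from some pair. \qed

\section{Rational curves on Hirzebruch surfaces}

To prove Lemma \ref{monodromy}, we identify the nodes of a rational curve with
a hyperplane section of an auxiliary curve, and use the following classical
result.

\begin{theorem}[Uniform position, {\cite[Chapter III, \S1]{ACGH}}]\label{up}
Let $X$ be a reduced irreducible curve in a complex projective space. As a
hyperplane $H$ varies in a non-empty Zariski open set of hyperplanes
transversal to $X$, the monodromy group of $X\cap H$ is the full symmetric
group.
\end{theorem}

The theorem is usually stated for non-degenerate curves; one reduces to that
case by passing to the linear span of $X$.

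\begin{proof}[Proof of Lemma \ref{monodromy}]
Put $\ell=nd+k$. A map $f:\PP^1\to\Sigma_n$ of class $dL_0+kF$ is given by
binary forms $(x_0,x_1;y_0,y_1)$ of degrees $(d,d;k,\ell)$, such that neither
$x_0,x_1$ nor $y_0,y_1$ have a common zero. The quadruples with
$f_*[\PP^1]\in V_0^\circ$ form a Zariski open subset $M$ of a vector space,
since being reduced, irreducible and nodal is an open condition on $|\CL|$. The
morphism $M\to V_0^\circ$ is surjective, so $V_0^\circ$ is connected.

If $\ell\le2$, our assumptions leave only $(n,d,k)=(1,2,0)$ and $(0,2,2)$. Then
$p_a\le1$, so there is at most one node, and we are done. Let $\ell\ge3$.

Fix general forms $x_0,x_1,y_0$, and let $y_1$ vary in the space $Q$ of binary
forms of degree $\ell$. For general $y_1$ the quadruple belongs to $M$. The map
$\phi=(x_0:x_1):\PP^1\to\PP^1$ is simply branched. Its monodromy group is
transitive and generated by transpositions, so it is the full symmetric group.
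Hence the curve
$$\Delta=\bigl\{\{s,t\}\subset\PP^1:\ s\ne t,\ \phi(s)=\phi(t)\bigr\}$$
is irreducible.

Given $\{s,t\}\in\Delta$, lift $s$ and $t$ to $\CC^2$ so that $x_i(s)=x_i(t)$
for $i=0,1$. Then $f(s)=f(t)$ if and only if
\begin{equation}\label{chord}
y_0(t)\,y_1(s)-y_0(s)\,y_1(t)=0 .
\end{equation}
The left-hand side is a linear function of $y_1\in Q$, well defined up to a
scalar. It is not zero, because the general form $y_0$ does not vanish at two
points of one fiber of $\phi$. So it defines a morphism $\psi$ from $\Delta$ to
the projective space $\PP^\ell$ of lines in $Q^*$.

For all but finitely many pairs we have $y_0(s)y_0(t)\ne0$, so that both
evaluations, at $s$ and at $t$, occur in (\ref{chord}). Since $\ell\ge3$, the
evaluations at any four distinct points are linearly independent on $Q$. Hence
$\psi$ is injective on these pairs.

Let $X$ be the closure of $\psi(\Delta)$. It is an irreducible curve, and all
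but finitely many of its points have exactly one preimage in $\Delta$. The
hyperplane $H\subset\PP^\ell$ defined by a general $y_1$ is transversal to $X$
and avoids the exceptional points. The nodes of $f(\PP^1)$ correspond to the
pairs $\{s,t\}\in\Delta$ satisfying (\ref{chord}), and thus to the points of
$X\cap H$, continuously in $y_1$. By Theorem \ref{up}, varying $y_1$ realizes
every permutation of the nodes.
\end{proof}

\end{document}
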